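# Dark-state dipole moments and other form factors from polarized fermion-pair production at ILC and CLIC

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive limits on the electromagnetic form factors of a neutral Dirac fermion $\chi$ whose moments are generated at one loop by charged scalars and fermions. For any number of mediators above the pair-production threshold, we bound the moments by a Yukawa strength $\lambda^2$ times the square root of the deficit that the mediators cause in $e^-e^+\to f\bar f$. The dipole bound does not depend on the mediator masses, charges or multiplicities. For light $\chi$, the bounds are within 6% of optimal. Take $\lambda^2\le4\pi$, light $\chi$, and the run plan and statistical treatment of the latest mono-photon projections. The 1 TeV ILC and the 3 TeV CLIC then limit the dipole moments to $8.3\times10^{-8}\mu_B$ and $6.7\times10^{-8}\mu_B$, improving those projections by factors of 3.5 and 5.7. For the anapole moment and charge radius, the factors are 10 and 18. An improvement remains at the largest coupling allowed by tree-level unitarity. The limits use no effective-field-theory expansion and extend to dark states too heavy to be produced.

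## 1 Introduction

A dark state without electric charge can couple to the photon through a magnetic dipole moment (MDM), an electric dipole moment (EDM), an anapole moment (AM) or a charge radius (CR) [1, 2]. These couplings have been constrained with beam dumps [2, 3], stellar cooling [4], the LHC [5] and electron-positron colliders [2, 6]. As in ref. [2], we do not require the state to be dark matter.

The strongest projections for linear colliders that we know of are the polarized mono-photon limits of Zhang, Zhang, Wang and Ji [7]. At ILC they are $2.9\times10^{-7}\mu_B$ for the dipoles and $6.9\times10^{-8}\,\mathrm{GeV}^{-2}$ for the AM and CR. At CLIC they are $3.82\times10^{-7}\mu_B$ and $3.2\times10^{-8}\,\mathrm{GeV}^{-2}$. That work takes the operators to be loop effects of a weakly coupled theory. It finds that its AM and CR limits lie outside the validity range of the effective field theory (EFT).

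The standard loop completion couples $\chi$ to a charged fermion and a charged scalar [8–11]. Ref. [10] studied missing-energy searches with the full loop form factors, and ref. [12] compared such searches with direct searches for the mediators of an anapole moment. Separately, heavy charged particles are known to modify $e^-e^+\to f\bar f$ through the gauge-boson self-energies [13, 14]. At low energy, the hypercharge part of this effect is the oblique parameter $Y$ [15]. The self-energy generated by $\chi$ itself was used to constrain dipoles in ref. [16].

In this work we connect the moments of $\chi$ to the self-energy of its mediators, uniformly over all mediator spectra. The mono-photon rate is quadratic in the moments and so arises at two-loop order. The fermion-pair deficit arises at one loop, and every mediator contributes to it with the same sign. The loop moments and the self-energy are known. Our new results are the inequalities (3.4) and (3.5) and the limits that follow from them. Bounding a form factor by a Schwarz inequality is an idea that goes back to Drell and Zachariasen [17].

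Section 2 defines the completions and bounds their loop functions. Section 3 relates the moments to polarized fermion-pair rates. Section 4 gives the projected limits, and section 5 concludes. All numbers follow from the closed formulas below, without simulation.

## 2 Dark-state form factors from charged mediators

### 2.1 Operators and mediators

We use the hypercharge operators of refs. [5, 7],

$$
\mathcal L_\chi=\tfrac12\,\bar\chi\sigma^{\mu\nu}\big(\mu^B_\chi+i d^B_\chi\gamma^5\big)\chi\,B_{\mu\nu}
+\bar\chi\gamma^\mu\big(b^B_\chi-a^B_\chi\gamma^5\big)\chi\,\partial^\nu B_{\mu\nu}.
\tag{2.1}
$$

The photon moments $\mu_\chi,d_\chi,a_\chi,b_\chi$ are $c_W=\cos\theta_W$ times the hypercharge ones. The Bohr magneton is $\mu_B=e/2m_e=296\ \mathrm{GeV}^{-1}$.

The mediators are Dirac fermions $\psi_i$ and complex scalars $\phi_a$, with masses $M_i,m_a$ and hypercharges $Y_i,Y_a$. The renormalizable interactions of $\chi$ are

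$$
\mathcal L_y=\sum_{i,a}\bar\chi\,\big(y^+_{ia}P_L+y^-_{ia}P_R\big)\,\psi_i\,\phi_a^*+\text{h.c.},
\tag{2.2}
$$

where $y^\pm_{ia}\neq0$ requires $Y_i=Y_a$. The mediators may belong to any $SU(3)\times SU(2)$ representations, in which case the indices run over components. Let $M_0$ be the smallest mediator mass. We make three assumptions.

1. The mediator masses respect the electroweak symmetry. Any Yukawa couplings of the mediators to Standard Model (SM) fermions are too small to affect collider rates.
2. The pair threshold lies above the collision energy, $2M_0>\sqrt s$. This is the condition $\Lambda>\sqrt s$ under which eq. (2.1) is used in ref. [7].
3. The dark state is no heavier than the mediators, $m_\chi\le M_0$.

We measure the Yukawa strength by

$$
\lambda^4\equiv\max_{h=\pm}\ \mathrm{Tr}\big[(y^hy^{h\dagger})^2\big].
\tag{2.3}
$$

For a single pair of mediators, $\lambda$ is the larger of $|y^+|$ and $|y^-|$.

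### 2.2 One-loop moments

General expressions for the moments are available [11]. We need a form that is easy to bound, and obtain it from light-front wave functions [18].

Consider one pair with masses $M,m$ and hypercharge $Y$, and write $y_h=(y^h_{ia})^*$. The fermion carries momentum fraction $x$ and transverse momentum $\mathbf k$. Define

$$
D=(1-x)M^2+xm^2-x(1-x)m_\chi^2,\qquad f=\frac{\sqrt{1-x}}{\mathbf k^2+D}.
$$

The amplitudes for $\chi$ of helicity $h$ to contain $\psi$ of the same or opposite helicity are

$$
\Psi^h_{h}=(My_h+xm_\chi y_{-h})\,f,\qquad
\Psi^h_{-h}=-h\,y_h\,(k^1+ihk^2)\,f .
$$

The two constituents have opposite charges. In a frame with $q^+=0$, the current is therefore

$$
\frac{\langle h'|J^+|h\rangle}{2p^+}
=g'Y\!\int\!\frac{dx\,d^2k}{16\pi^3}\sum_\sigma
\Big[\Psi^{h'}_\sigma\big(\mathbf k+(1-x)\mathbf q\big)-\Psi^{h'}_\sigma(\mathbf k-x\mathbf q)\Big]^*\Psi^h_\sigma(\mathbf k).
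\tag{2.4}
$$

For the operators (2.1), the helicity-flip element has modulus $|\mathbf q|\,|\mu^B_\chi+id^B_\chi|$. The two non-flip elements are $q^2(b^B_\chi\pm a^B_\chi)$, up to an overall sign.

We expand the bracket in eq. (2.4). The first-order term is $\mathbf q\cdot\nabla\Psi^*$ and gives the flip element. The second-order term is $\tfrac12(1-2x)(\mathbf q\cdot\nabla)^2\Psi^*$ and gives the non-flip elements. After integration by parts, only three integrals are needed:

$$
\int\! d^2k\,f^2=\frac{\pi(1-x)}{D},\quad
\int\! d^2k\,|\nabla f|^2=\frac{2\pi(1-x)}{3D^2},\quad
\int\! d^2k\,\big|\nabla[(k^1\pm ik^2)f]\big|^2=\frac{4\pi(1-x)}{3D}.
$$

Summing over pairs gives

$$
|\mu^B_\chi+id^B_\chi|=\frac{g'}{16\pi^2}\left|\sum_{i,a}Y\!\int_0^1\!dx\,\frac{1-x}{D}
\Big[M y_+^*y_-+\frac{xm_\chi}{2}\big(|y_+|^2+|y_-|^2\big)\Big]\right|,
\tag{2.5}
$$

$$
|a^B_\chi|+|b^B_\chi|=\frac{g'}{96\pi^2}\max_h\Big|\sum_{i,a}YK_h\Big|,
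\tag{2.6}
$$

where

$$
K_h=\int_0^1\!dx\,(1-x)(1-2x)\left[\frac{2|y_h|^2}{D}+\frac{|My_h+xm_\chi y_{-h}|^2}{D^2}\right].
$$

Two limits check eq. (2.5). For $M=0$ and one chiral coupling, it reproduces eq. (13) of ref. [9]. For $M=m\gg m_\chi$ and $y_\pm=y$, it gives $|\mu_\chi^B|=g'|Y|y^2/(32\pi^2M)$, in agreement with ref. [10].

### 2.3 Bounds on the loop functions

Since $|y_+y_-|\le\frac12(|y_+|^2+|y_-|^2)$, the dipoles are controlled by

$$
J=\int_0^1\!dx\,\frac{(1-x)(M+xm_\chi)}{D}.
$$

We now show that

$$
J\le\frac AM+\frac Bm,\qquad
|K_h|\le\frac{\alpha|y_h|^2+\beta|y_{-h}|^2}{MM_0},
\tag{2.7}
$$

with the following constants.

| | $A$ | $B$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|
| any $m_\chi\le M_0$ | $3/4$ | $7/40$ | $0.961$ | $0.188$ |
| $m_\chi\to0$ | $1/2$ | $1/8$ | $1/2$ | $0$ |

**Any mass.** Because $m_\chi\le m$, we have $D\ge u+v$ with $u=(1-x)M^2$ and $v=x^2m^2$. The inequality of arithmetic and geometric means then gives

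$$
D\ge u,\qquad D^2\ge4uv,\qquad D^2\ge\frac{16}{3\sqrt3}\,u^{3/2}v^{1/2}.
\tag{2.8}
$$

Put $\ell=2\ln(1+\sqrt2)=1.7627$. On the interval $\frac12<x<1$,

$$
\int\!\sqrt{1-x}\,dx=\frac{\sqrt2}{6},\qquad
\int\!\frac{\sqrt{1-x}}{x}\,dx=\ell-\sqrt2,\qquad
\int\!\frac{2x-1}{x\sqrt{1-x}}\,dx=2\sqrt2-\ell .
$$

In $J$, use the first bound of eq. (2.8) for $x<\frac12$, together with $m_\chi\le M$. Use the second for $x>\frac12$, together with $m_\chi\le m$. This gives

$$
J\le\frac1M\Big(\frac12+\frac18+\frac{\sqrt2}{12}\Big)+\frac{\ell-\sqrt2}{2m}
<\frac{3}{4M}+\frac{7}{40m}.
$$

The integrand of $K_h$ is non-negative for $x<\frac12$ and non-positive for $x>\frac12$. Hence $|K_h|$ is at most the larger of the two parts. With the weight $(1-x)|1-2x|$, eq. (2.8) bounds the individual integrals as follows.

| Integrand | $x<\frac12$ | $x>\frac12$ |
|---|---|---|
| $2/D$ | $\dfrac1{2M^2}$ | $\dfrac{4\sqrt2/3-\ell}{Mm}<\dfrac{0.123}{Mm}$ |
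| $M^2/D^2$ | $\dfrac{1-\ln2}{M^2}$ | $\dfrac{3\sqrt3}{16}\,\dfrac{2\sqrt2-\ell}{Mm}<\dfrac{0.347}{Mm}$ |
| $x^2m_\chi^2/D^2$ | $\dfrac1{16M^2}$ | $\dfrac1{16M^2}$ |

The first two entries for $x<\frac12$ use the first bound in eq. (2.8). The entry containing $3\sqrt3$ uses the third, and the others use the second.

Now apply $|p+q|^2\le\frac32|p|^2+3|q|^2$ to the numerator in $K_h$, and use $M,m\ge M_0$. The coefficient of $|y_h|^2/(MM_0)$ is below $0.961$ in the first column and below $0.644$ in the second. The coefficient of $|y_{-h}|^2/(MM_0)$ is at most $3/16$ in both. This proves the first row of constants.

**Light dark states.** Set $m_\chi=0$, $r=m/M$ and $z=r^2$. If $r\ge1$, then $D\ge M^2$ and $MJ\le\frac12$. If $r<1$, we use the logarithmic-mean inequality [19]

$$
-\ln r\ge\frac{3(1-r^2)}{1+4r+r^2}.
$$

It holds because the difference of the two sides vanishes at $r=1$ and has derivative $-(1-r)^4/[r(1+4r+r^2)^2]$. Hence

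$$
MJ=\frac{1-z+z\ln z}{(1-z)^2}\le\frac{1+5r}{(1+r)(1+4r+r^2)}\le\frac12+\frac1{8r}.
$$

The last step is equivalent to $1+r-15r^2+21r^3+4r^4\ge0$. This follows from $r\ge r^2$ and $1+21r^3\ge3(21/2)^{2/3}r^2>14r^2$.

For the dimension-6 moments, direct integration gives

$$
K_h=\frac{|y_h|^2}{M^2}\,\frac{(2z+1)\ln z-3(z-1)}{(z-1)^2}.
$$

The last fraction is at most $\frac12$. Indeed, the function $(z-1)(z+5)/(4z+2)-\ln z$ vanishes at $z=1$ and has derivative $(z-1)^3/[z(2z+1)^2]$, so it is non-negative. The column $x>\frac12$ above gives the lower bound $K_h\ge-0.47\,|y_h|^2/(Mm)$. This proves the second row.

### 2.4 Perturbative unitarity

Unitarity bounds on Yukawa couplings are treated systematically in ref. [20]. One channel suffices to bound $\lambda$ for any flavour structure.

Consider $\chi_h\bar\chi_{-h}$ annihilation far above all masses, and write $y=y^h$. At tree level, scalar exchange produces $\psi_i\bar\psi_j$, and fermion exchange produces $\phi_a\phi_b^*$. The amplitudes have moduli

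$$
|(yy^\dagger)_{ij}|\qquad\text{and}\qquad|(y^\dagger y)_{ab}|\cot\frac\theta2 .
$$

Their $j=1$ partial waves are $\frac1{32\pi}\int d\cos\theta\,d^1(\theta)\,\mathcal M$, with $|d^1|=(1-\cos\theta)/2$ and $\sin\theta/\sqrt2$, respectively. Their moduli are thus $|(yy^\dagger)_{ij}|/32\pi$ and $\sqrt2\,|(y^\dagger y)_{ab}|/32\pi$.

Unitarity limits the sum of squared inelastic partial waves to $\frac14$. Therefore $3\lambda^4/(32\pi)^2\le\frac14$, or

$$
\lambda^2\le\frac{16\pi}{\sqrt3}\simeq29 .
\tag{2.9}
$$

Our benchmark is the conventional perturbativity limit $\lambda^2=4\pi$. It is also the unitarity limit for a single pair with $|y^+|=|y^-|$. In that case, $s$-channel scalar exchange in $\chi\bar\psi$ scattering has a $j=0$ eigenvalue of modulus $(|y^+|^2+|y^-|^2)/16\pi$, which must not exceed $\frac12$.

## 3 Virtual mediators at electron-positron colliders in the fermion-pair channel

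### 3.1 Signal

In $s$-channel hypercharge exchange, the mediators replace $g'^2$ by $g'^2/(1+\Delta)$. At one loop [13],

$$
\begin{aligned}
\Delta=&-\frac{g'^2}{2\pi^2}\sum_iY_i^2\!\int_0^1\!dx\,x(1-x)\ln\!\Big[1-\frac{x(1-x)s}{M_i^2}\Big]\\
&-\frac{g'^2}{16\pi^2}\sum_aY_a^2\!\int_0^1\!dx\,(1-2x)^2\ln\!\Big[1-\frac{x(1-x)s}{m_a^2}\Big].
\end{aligned}
\tag{3.1}
$$

Below threshold every term is positive, so different mediators cannot cancel. Define vectors $U$ and $V$ with components $U_i=g'|Y_i|/M_i$ and $V_a=g'|Y_a|/m_a$. Using $-\ln(1-t)\ge t$, we find

$$
\Delta\ge\frac{s}{60\pi^2}\Big(\|U\|^2+\frac18\|V\|^2\Big).
\tag{3.2}
$$

The same vectors control the moments. For either chirality, the Cauchy–Schwarz inequality gives

$$
\sum_{i,a}|y^h_{ia}|^2\,U_i=\sum_i(y^hy^{h\dagger})_{ii}\,U_i\le\lambda^2\|U\|,
\qquad
\sum_{i,a}|y^h_{ia}|^2\,V_a\le\lambda^2\|V\|.
\tag{3.3}
$$

Here we used that the squared diagonal entries of a Hermitian matrix sum to at most the trace of its square. Inserting eqs. (2.7) and (3.3) into eqs. (2.5) and (2.6) yields

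$$
|\mu_\chi^B+id_\chi^B|\le\frac{\lambda^2}{16\pi^2}\big(A\|U\|+B\|V\|\big),\qquad
|a^B_\chi|+|b^B_\chi|\le\frac{(\alpha+\beta)\lambda^2}{96\pi^2M_0}\,\|U\|.
$$

A second use of Cauchy–Schwarz gives

$$
A\|U\|+B\|V\|\le\sqrt{A^2+8B^2}\,\sqrt{\|U\|^2+\|V\|^2/8}\,.
$$

Combining these with eq. (3.2), we obtain our main result:

$$
\boxed{\ \sqrt{\mu_\chi^2+d_\chi^2}\ \le\ c_5\,\frac{\sqrt{15}\,c_W}{8\pi}\,\lambda^2\sqrt{\frac\Delta s}\ }
\tag{3.4}
$$

$$
\boxed{\ |a_\chi|+|b_\chi|\ \le\ c_6\,\frac{\sqrt{15}\,c_W}{48\pi}\,\frac{\lambda^2}{M_0}\sqrt{\frac\Delta s}\ }
\tag{3.5}
$$

The constants are $(c_5,c_6)=(0.90,\,1.15)$ for every $m_\chi\le M_0$, and $(c_5,c_6)=(\sqrt{3/8},\,1/2)$ for $m_\chi/M_0\to0$. Both bounds hold simultaneously, with all four operators present.

The light-$\chi$ constants are close to optimal. Take one pair with $y^\pm=\lambda$ and $M_0\gg\sqrt s$. For $m=M/2$, the dipole moment is 95.6% of the bound (3.4). For $m=M$, the charge radius is a fraction $\sqrt{8/9}=94.3\%$ of the bound (3.5).

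### 3.2 Background

The background is SM fermion-pair production. We neglect $M_Z^2/s$, which is below 1%.

An electron of definite chirality, with the matching positron, produces a chiral fermion $f$ with cross section

$$
\sigma=\frac{1}{12\pi s}\Big(\frac{g'^2Y_eY_f}{1+\Delta}+g^2T^3_eT^3_f\Big)^2 .
$$

We sum over $\mu,\tau,u,d,s,c,b$. Including colour,

$$
\sum Y_f^2=\frac{79}{12},\qquad\sum Y_fT_f^3=\frac14,\qquad\sum(T^3_f)^2=\frac{17}4 .
$$

With $\sigma_1=g'^4/(12\pi s)$ and $\rho=g^2/g'^2$, the cross sections for right- and left-handed electrons are

$$
\sigma_R=\frac{79\,\sigma_1}{12(1+\Delta)^2},\qquad
\sigma_L=\frac{\sigma_1}4\left[\frac{79}{12(1+\Delta)^2}+\frac{\rho}{2(1+\Delta)}+\frac{17}{4}\rho^2\right].
\tag{3.6}
$$

We take $\alpha_{\rm em}=1/128$ and $\sin^2\theta_W=0.231$. Then $\rho=3.33$, and $\sigma_1=168.3$ fb at 1 TeV and $18.70$ fb at 3 TeV. To first order in $\Delta$,

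$$
\sigma_R/\sigma_1=6.583-13.17\,\Delta,\qquad
\sigma_L/\sigma_1=13.84-3.71\,\Delta .
\tag{3.7}
$$

Mediators carrying weak isospin also reduce $g^2$, with the same sign as in eq. (3.1). By eq. (3.6), this only increases the deficit. Ignoring it is therefore conservative for every representation.

### 3.3 Effect of polarization

For beam polarizations $P_{e^\mp}$, the cross section is

$$
\sigma=\tfrac14(1+P_{e^-})(1-P_{e^+})\,\sigma_R+\tfrac14(1-P_{e^-})(1+P_{e^+})\,\sigma_L .
$$

We write the expected count in each sample as $N(1-\kappa\Delta)$. Table 1 lists $N$ and $\kappa$ for the run plan of ref. [7].

| Collider | $(P_{e^-},P_{e^+})$ [%] | $\mathcal L$ [ab$^{-1}$] | $N$ | $\kappa$ |
|---|---|---|---|---|
| ILC, 1 TeV | $(+80,-20)$ | 3.2 | $2.21\times10^6$ | 1.767 |
| | $(+80,+20)$ | 0.8 | $4.31\times10^5$ | 1.551 |
| | $(-80,+20)$ | 3.2 | $4.17\times10^6$ | 0.327 |
| | $(-80,-20)$ | 0.8 | $7.24\times10^5$ | 0.395 |
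| CLIC, 3 TeV | $(+80,0)$ | 1 | $6.83\times10^4$ | 1.672 |
| | $(-80,0)$ | 4 | $4.90\times10^5$ | 0.355 |

*Table 1. SM event counts and their relative response to $\Delta$.*

Right-handed electrons annihilate only through hypercharge exchange, so they give a response about five times larger. The polarization that is best for the mono-photon search is also best here.

## 4 Projected sensitivity to the form factors

### 4.1 Event-selection procedure

We count muon pairs, tau pairs and quark pairs with invariant mass close to $\sqrt s$. No charge measurement or separation of the five quark flavours is needed. Bhabha events, top pairs and angular information are not used.

As in ref. [7], we work at leading order with the nominal energy and luminosity, and neglect reducible backgrounds. We set the selection efficiency $\eta$ to one. Losses from acceptance, initial-state radiation or beamstrahlung weaken the moment limits by at most $\eta^{-1/4}$. This is a factor of 1.4 if only a quarter of the events are kept.

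### 4.2 Numerical results

We use the statistical prescription of ref. [7], with an independent relative systematic uncertainty $\epsilon$ in each sample:

$$
\chi^2=\sum_{\rm samples}\frac{(\kappa N\Delta)^2}{N+(\epsilon N)^2}=2.71 .
\tag{4.1}
$$

For $\epsilon=0$, the sum $\sum\kappa^2N$ is $8.50\times10^6$ at ILC and $2.53\times10^5$ at CLIC. The 95% C.L. limits are

$$
\Delta_{95}=5.65\times10^{-4}\ \ (\text{ILC}),\qquad
\Delta_{95}=3.27\times10^{-3}\ \ (\text{CLIC}).
\tag{4.2}
$$

For $\epsilon=1\%$, they become $6.9\times10^{-3}$ and $1.03\times10^{-2}$.

As a check, restrict the calculation to muon pairs at 1 TeV, with 3 ab$^{-1}$ and polarizations $(+80\%,-60\%)$. It then gives $\sqrt{s/\Delta_{95}}=28.6$ TeV. The dedicated analysis of ref. [13] finds 28 TeV for this setup, with 0.1% systematics.

Table 2 follows from inserting these limits into eqs. (3.4) and (3.5). We use the least favourable value $M_0=\sqrt s/2$. For heavier mediators, the AM and CR limits improve as $1/M_0$.

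| | Dipoles, ILC | Dipoles, CLIC | AM/CR, ILC | AM/CR, CLIC |
|---|---|---|---|---|
| Unit | $10^{-7}\mu_B$ | $10^{-7}\mu_B$ | $10^{-9}\,\mathrm{GeV}^{-2}$ | $10^{-9}\,\mathrm{GeV}^{-2}$ |
| Mono-photon [7], $\epsilon=0$ | 2.9 | 3.82 | 69 | 32 |
| **$\lambda^2=4\pi$, light $\chi$** | **0.83** | **0.67** | **6.7** | **1.8** |
| $\lambda^2=4\pi$, any $m_\chi\le M_0$ | 1.2 | 0.98 | 15 | 4.1 |
| $\lambda^2=16\pi/\sqrt3$, light $\chi$ | 1.9 | 1.5 | 16 | 4.2 |
| $\lambda^2=16\pi/\sqrt3$, any $m_\chi\le M_0$ | 2.8 | 2.3 | 36 | 9.6 |
| Mono-photon [7], $\epsilon=1\%$ | 13.7 | – | 325 | – |
| $\lambda^2=4\pi$, light $\chi$, $\epsilon=1\%$ | 2.9 | 1.2 | 23 | 3.2 |

*Table 2. Expected 95% C.L. limits. Our entries bound $\sqrt{\mu_\chi^2+d_\chi^2}$ and $|a_\chi|+|b_\chi|$, scale as $\lambda^2$, and have $\epsilon=0$ unless stated. The mono-photon entries are the values quoted in ref. [7] for one operator at a time. Its $\epsilon=1\%$ values use the best polarization setting only.*

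For light $\chi$ and $\lambda^2=4\pi$, the dipole limits improve by factors of 3.5 at ILC and 5.7 at CLIC. The AM and CR limits improve by factors of 10 and 18. At the unitarity limit (2.9), the four factors are 1.5, 2.5, 4.4 and 7.7. In the least favourable corner, with maximal coupling and $m_\chi$ comparable to $M_0$, the ILC dipole limit only matches the mono-photon figure.

The mono-photon search ends at $m_\chi=\sqrt s/2$. The rows marked "any $m_\chi$" have no such endpoint, because $M_0$ can be arbitrarily large.

Reaching the $\epsilon=0$ limits requires control of the rates to better than about 0.1% at ILC and 0.4% at CLIC, including SM radiative corrections. Even with $\epsilon=1\%$, however, the CLIC benchmark limits are 3 and 10 times stronger than the mono-photon limits without systematics.

The gain comes from the measurement, since our assumptions alone allow much larger moments. For example, one pair with $|y^\pm|^2=4\pi$, $Y=4$ and $M=m=600$ GeV has a perturbative gauge coupling, $g'^2Y^2/4\pi=0.16$. For light $\chi$ it gives a dipole moment of $2.7\times10^{-7}\mu_B$, just below the quoted ILC mono-photon reach. By eq. (3.2), it also gives $\Delta\ge1.07\times10^{-2}$, about 19 times the limit (4.2).

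Finally, we compare with the EFT criterion of ref. [7]. It requires dimension-6 coefficients below $e/(4\pi s)$, which is $2.4\times10^{-8}\,\mathrm{GeV}^{-2}$ at ILC and $2.7\times10^{-9}\,\mathrm{GeV}^{-2}$ at CLIC. The mono-photon limits fail this test at both colliders. Our light-$\chi$ benchmark limits pass it at both.

For dipoles, the same criterion reads

$$
|\mu_\chi|,\,|d_\chi|<\frac{e}{4\pi\sqrt s}=\frac{m_e}{2\pi\sqrt s}\,\mu_B ,
$$

which is $8.1\times10^{-8}\mu_B$ at ILC and $2.7\times10^{-8}\mu_B$ at CLIC. The mono-photon dipole limits exceed these values by factors of 3.6 and 14. We therefore do not reproduce the statement in ref. [7] that they satisfy the criterion. Our dipole limits lie close to the ILC value and a factor of 2.5 above the CLIC value. Their validity does not depend on this test, because eqs. (2.5), (2.6) and (3.1) retain the full mediator mass dependence.

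## 5 Conclusions

We have shown that charged scalars and fermions cannot generate form factors for a dark state without lowering the polarized fermion-pair rate by a calculable minimum amount. The bounds (3.4) and (3.5) hold for any number of mediators, with arbitrary charges and flavour structure, and for any $m_\chi$ up to the lightest mediator mass.

For light $\chi$ and $\lambda^2\le4\pi$, the planned ILC and CLIC runs improve the mono-photon projections by factors of 3.5–5.7 for dipoles and 10–18 for the AM and CR. The dimension-6 limits then fall inside the validity range that the mono-photon search does not reach. Somewhat weaker limits continue above the $\chi$ pair threshold.

These are one-loop results for the completions (2.2). They do not cover strong coupling, vector mediators, tree-level kinetic mixing or SM fermions in the loop. In those cases, mono-photon searches remain the more general probe. A fermion-pair deficit would also not by itself establish that $\chi$ exists. Its absence would set the limits in table 2.
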